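\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Equidistribution of $\beta$-ensembles by Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carroll, Marzo, Massaneda and
Ortega-Cerdà on the optimal rate of equidistribution of the $\beta$-ensembles
of a positive line bundle. Hadamard's inequality, applied in a suitable basis,
bounds the Vandermonde determinant of any configuration in terms of its
Kantorovich-Wasserstein distance to the equilibrium measure. No asymptotic
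expansion or off-diagonal estimate of the Bergman kernel is needed. The proof
works for every $\beta>0$, and shows that the optimal rate also holds almost
surely.
\end{abstract}

\maketitle

\section{Background and setting}

Throughout, $X$ is a compact connected complex manifold of dimension $n$. A
smooth Hermitian metric $\omega$ on $X$ determines a distance $d$ and a volume
measure $\sigma$, which we scale to have mass one. We are also given a
holomorphic line bundle $L$ over $X$ with a smooth positive metric $\phi$: a
local holomorphic frame has squared length $e^{-\phi}$, and
$\theta=\frac{i}{2\pi}\partial\bar\partial\phi$ is a Kähler form. The
\emph{equilibrium measure} is the probability measure
\[
 \nu=\frac1V\,\frac{\theta^n}{n!},\qquad V=\int_X\frac{\theta^n}{n!}.
\]

Write $H_k$ for the space of holomorphic sections of $L^k$, and $|s(x)|$ for
the length of a section at $x$ in the metric $k\phi$. The asymptotic
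Riemann-Roch formula reads
\begin{equation}\label{dim}
 N=N_k:=\dim H_k=Vk^n+O(k^{n-1}).
\end{equation}
We use the norm $\|s\|^2=\int_X|s|^2\,d\nu$. For an orthonormal basis
$s_1,\dots,s_N$ of $H_k$ and a configuration $\x=(x_1,\dots,x_N)\in X^N$, put
\[
 D(\x)=|\det (s_i(x_j))|,\qquad \mu_\x=\frac1N\sum_{j=1}^N\delta_{x_j},
\]
where the fibre over each $x_j$ is identified isometrically with $\C$. All
orthonormal bases give the same function $D$, and expanding the determinant
shows that
\begin{equation}\label{factorial}
 \int_{X^N}D^2\,d\nu^{\otimes N}=N!\,.
\end{equation}

\begin{definition}\label{def}
For $\beta>0$, the \emph{$\beta$-ensemble} is the random configuration
$\x\in X^N$ whose law is proportional to $D^\beta\,d\sigma^{\otimes N}$. Its
empirical measure $\mu_\x$ is denoted by $\mu_k$.
\end{definition}

A basis that is not orthonormal only multiplies $D$ by a constant, so it
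defines the same process. On the round sphere, $\beta=2$ gives the spherical
ensemble \cite{Kri}. The maximizers of $D$, which correspond to $\beta=\infty$,
are the Fekete configurations.

Berman, Boucksom and Witt Nyström \cite{BBW} proved that Fekete configurations
equidistribute towards $\nu$, and Berman \cite{Ber14} obtained a large deviation
principle for the random ones. The optimal speed in the Kantorovich-Wasserstein
distance $W$ is $1/\sqrt k$. This is due to Lev and Ortega-Cerdà \cite{LOC} for
Fekete configurations, and to Carroll, Marzo, Massaneda and Ortega-Cerdà
\cite{CMMO} for $\beta$-ensembles. In the determinantal case one can also argue
through variances; see \cite{GA} for sharp rates in every $W_p$ for the spherical
ensemble and related processes.

The proof in \cite{CMMO} builds a complex transport plan from Lagrange sections
and the Bergman kernel. It relies on two theorems about that kernel, the
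Tian-Catlin-Zelditch asymptotics on the diagonal and the pointwise exponential
decay off it. It also applies Hölder's inequality with exponent $\beta$, which
requires $\beta\ge1$, although the statement in the arXiv version allows any
$\beta>0$.

The purpose of this note is to prove the theorem for all $\beta>0$ without the
transport plan, the Lagrange sections, or either theorem on the Bergman kernel.
From complex geometry we quote only \eqref{dim} and Hörmander's $L^2$ estimate.
The theorem comes from integrating a deterministic inequality,
\begin{equation}\label{key}
 D(\x)^2\le (C_1N)^N\exp\bigl(-c\sqrt k\,N\,W(\mu_\x,\nu)\bigr),
 \qquad \x\in X^N,
\end{equation}
and \eqref{key} comes from Hadamard's inequality in the eigenbasis of a Toeplitz
operator.

The general plan of perturbing the weight and comparing $D$ with a Gram
determinant is that of \cite{BBW,Ber14}. Dinh, Ma and Nguyên \cite{DMN} made it
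quantitative, and Dinh and Nguyên \cite{DN} applied it to $\beta$-ensembles by
viewing them as almost Fekete configurations. Their setting is more general and
their rates are slower. For Coulomb gases, bounds of the density in terms of $W$
appear in \cite{CHM}, and sharp bounds for Gram determinants on Riemann surfaces
in \cite{Ber19}. The step that lets this plan reach the optimal rate in every
dimension is Lemma~\ref{eigen} below.

The letters $A,c,C,C_0,C_1$ stand for positive constants that depend only on
$(X,\omega,L,\phi)$, and $C$ may change from line to line. We always take
$k\ge k_0$, with $k_0$ depending on the same data.

\subsection{The Kantorovich-Wasserstein distance}
For a probability measure $\mu$ on $X$, the distance $W(\mu,\nu)$ is the least
value of $\iint d(x,y)\,d\rho$ among the couplings $\rho$ of $\mu$ and $\nu$. By
Kantorovich-Rubinstein duality \cite[Formula (6.3)]{Vil} it equals the supremum
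of $\int f\,d(\mu-\nu)$ over real $1$-Lipschitz functions $f$. Smoothing $f$ and
adding a constant, we get
\begin{equation}\label{dual}
 W(\mu,\nu)=\sup\Bigl\{\int_X f\,d(\mu-\nu):\ f\in C^\infty(X),\ |df|\le1,\
 0\le f\le\diam X\Bigr\}.
\end{equation}

\subsection{Weighted holomorphic sections}
Let $P$ be the orthogonal projection of the square integrable sections of $L^k$
onto $H_k$, and let $Q=I-P$.

\begin{thm*}[Hörmander]
There is $A\ge1$ such that, for $k\ge k_0$, every smooth section $h$ of $L^k$
satisfies $\|Qh\|\le Ak^{-1/2}\|\bar\partial h\|$.
\end{thm*}

This is the usual estimate for the solution $v=Qh$ of least norm of
$\bar\partial v=\bar\partial h$; see \cite{Hor} and \cite[Chapter VIII, \S6]{Dem}.
It is applied on $(X,\theta)$ to $(n,1)$-forms with values in
$L^k\otimes K_X^{-1}$, whose curvature is at least $k\theta$ for large $k$.
Taking $h=gs$, with $g$ a smooth real function, we have
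\begin{equation}\label{hankel}
 \|Q(gs)\|\le\frac{A}{\sqrt k}\,\bigl\|\,|dg|\,s\,\bigr\|,\qquad s\in H_k.
\end{equation}

The first lemma says that Jensen's inequality can be reversed for the
eigenvectors of the Toeplitz operator $s\mapsto P(e^us)$. Absorbing an
exponential weight of small slope, as we do in its proof, is a device familiar
from the work on off-diagonal decay; see for instance \cite{Bern}.

\begin{lemma}\label{eigen}
Let $u$ be a smooth real function with $|du|\le\sqrt k/(2A)$. If $s\in H_k$,
$\|s\|=1$ and $P(e^us)=\lambda s$, then
\[
 \log\lambda\le 1+\int_X u\,|s|^2\,d\nu .
\]
\end{lemma}

\begin{proof}
We have $\lambda=\int e^u|s|^2\,d\nu>0$. After subtracting $\log\lambda$ from $u$
we may assume that $\lambda=1$, so that $Q(e^us)=(e^u-1)s$. By \eqref{hankel},
\[
 \|Q(us)\|\le\tfrac12,\qquad
 \|Q(e^us)\|\le\tfrac12\|e^us\|\le\tfrac12\bigl(1+\|Q(e^us)\|\bigr),
\]
and hence $\|Q(e^us)\|\le1$. Since $ue^u\ge-1/e$,
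\begin{align*}
 -\int_X u\,|s|^2\,d\nu&\le\frac1e+\int_X u\,(e^u-1)\,|s|^2\,d\nu\\
 &=\frac1e+\langle Q(us),Q(e^us)\rangle\le\frac1e+\frac12<1.\qedhere
\end{align*}
\end{proof}

The second lemma is the sub-mean value inequality. For $u=0$ it is Berman's
local holomorphic Morse inequality \cite{Ber04,Ber06} with an error term, and
the weight does not change his argument.

\begin{lemma}\label{mean}
Let $u$ be a smooth real function with $|du|\le a\sqrt k$, where $0\le a\le1$,
and put $\delta=a+1/\sqrt k$. If $t_1,\dots,t_N\in H_k$ are orthonormal with
respect to the measure $e^u\nu$, then
\[
 \sum_{i=1}^N|t_i(x)|^2e^{u(x)}\le(1+C\delta)N,\qquad x\in X.
\]
\end{lemma}

\begin{proof}
Fix $x$. By the equality case of the Cauchy-Schwarz inequality, there is
$s\in H_k$ with $\int|s|^2e^u\,d\nu=1$ and $|s(x)|^2=\sum_i|t_i(x)|^2$.

Take holomorphic coordinates $z$ centred at $x$ in which the Levi form of $\phi$
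at $x$ is the identity. Multiplying the frame by the exponential of a quadratic
polynomial removes the pluriharmonic terms of degree at most two from $\phi$.
Then, on a ball $|z|<r$,
\[
 \phi(z)=|z|^2+O(|z|^3),\qquad V\,d\nu=\pi^{-n}e^{O(|z|)}\,dm(z),\qquad
 u(z)=u(x)+O(a\sqrt k\,|z|),
\]
where $m$ is Lebesgue measure. By compactness, $r$ and the implied constants can
be chosen independently of $x$. Let $g$ be the holomorphic function that
represents $s$ in this frame. Substituting $z=w/\sqrt k$ and using
$r/\delta\le r\sqrt k$, we find
\begin{gather*}
 Vk^n=Vk^n\int_X|s|^2e^u\,d\nu
 \ge e^{u(x)}\int_{\C^n}|g(w/\sqrt k)|^2\,\chi_\delta(w)\,d\gamma(w),\\
 \text{where}\quad d\gamma=\pi^{-n}e^{-|w|^2}dm,\qquad
 \chi_\delta(w)=\mathbf 1_{\{|w|<r/\delta\}}\,e^{-C_0\delta(|w|+|w|^3)}.
\end{gather*}
The measure $\chi_\delta\,d\gamma$ is radial and $|g|^2$ is subharmonic, so
\[
 Vk^n\ge e^{u(x)}|s(x)|^2\,I(\delta),\qquad I(\delta)=\int_{\C^n}\chi_\delta\,d\gamma.
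\]
Now $\gamma$ is a probability measure and
$1-\chi_\delta\le\delta|w|/r+C_0\delta(|w|+|w|^3)$, whence
$1-I(\delta)\le C\delta$. As $I(\delta)\ge I(2)>0$, it follows that
$1/I(\delta)\le1+C\delta$. Finally $Vk^n\le(1+C\delta)N$ by \eqref{dim}.
\end{proof}

\section{Main result}

\begin{thm}\label{main}
For every $\beta>0$, the empirical measure of the $\beta$-ensemble of
Definition~\ref{def} satisfies
\[
 \E\,W(\mu_k,\nu)\le\frac{C(1+1/\beta)}{\sqrt k}.
\]
\end{thm}

\begin{remark}
As observed in \cite{LOC,CMMO}, no configuration has a smaller order. Indeed, for
a small fixed $\varepsilon$, any $N$ balls of radius $\varepsilon/\sqrt k$ carry
at most half of the mass of $\nu$. Hence
$W(\mu_\x,\nu)\ge\varepsilon/(2\sqrt k)$ for all $\x\in X^N$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove \eqref{key}, with $c=1/(2A)$. Take $f$ as in \eqref{dual} and set
$u=c\sqrt k\,f$. The operator $s\mapsto P(e^us)$ is self-adjoint and positive
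definite on $H_k$. Let $s_1,\dots,s_N$ be an orthonormal basis of eigenvectors,
with eigenvalues $\lambda_1,\dots,\lambda_N$. The sections $s_i/\sqrt{\lambda_i}$
are then orthonormal with respect to $e^u\nu$. By Lemma~\ref{mean} with $a=c$,
each column of the matrix
\[
 \Bigl(\lambda_i^{-1/2}\,s_i(x_j)\,e^{u(x_j)/2}\Bigr)_{i,j}
\]
has squared length at most $CN$. Hadamard's inequality bounds the modulus of a
determinant by the product of the lengths of its columns, so
\[
 D(\x)^2\exp\Bigl(N\int_X u\,d\mu_\x\Bigr)\le(CN)^N\,\lambda_1\cdots\lambda_N .
\]
To estimate the product we use Lemma~\ref{eigen}, then Lemma~\ref{mean} with no
weight ($a=0$), and the bounds $0\le u\le C\sqrt k$:
\begin{align*}
 \sum_{i=1}^N\log\lambda_i&\le N+\int_X u\sum_{i=1}^N|s_i|^2\,d\nu\\
 &\le N+\Bigl(1+\frac C{\sqrt k}\Bigr)N\int_X u\,d\nu
 \le CN+N\int_X u\,d\nu .
\end{align*}
Therefore
\[
 D(\x)^2\le(C_1N)^N\exp\Bigl(-c\sqrt k\,N\int_X f\,d(\mu_\x-\nu)\Bigr),
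\]
with $C_1$ independent of $f$ and $\x$. Optimizing over $f$ gives \eqref{key}.

It remains to integrate. Put $\Delta=D^2/(C_1N)^N$, so that the law of the
ensemble is proportional to $\Delta^{\beta/2}d\sigma^{\otimes N}$, and
$\Delta\le1$ by \eqref{key}. Since $\nu\le C\sigma$ and $N!\ge(N/e)^N$, formula
\eqref{factorial} gives $\int\Delta\,d\sigma^{\otimes N}\ge e^{-CN}$. Thus, by
Jensen's inequality,
\[
 \int_{X^N}\Delta^{\beta/2}\,d\sigma^{\otimes N}
 \ge\int_{X^N}\Delta^{1+\beta/2}\,d\sigma^{\otimes N}\ge e^{-C(1+\beta/2)N}.
\]
Using \eqref{key} once more, we obtain
\begin{equation}\label{moment}
 \E\exp\Bigl(\frac{c\beta}2\sqrt k\,N\,W(\mu_k,\nu)\Bigr)
 \le\Bigl(\int_{X^N}\Delta^{\beta/2}\,d\sigma^{\otimes N}\Bigr)^{-1}
 \le e^{C(1+\beta/2)N}.
\end{equation}
By Jensen's inequality again,
$\frac{c\beta}2\sqrt k\;\E\,W(\mu_k,\nu)\le C(1+\beta/2)$, which is the theorem.
\end{proof}

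\section{Almost sure convergence}

For $\beta=2$, an almost sure rate is deduced in \cite{CMMO} from the
Pemantle-Peres concentration inequality for determinantal processes, with a
logarithmic loss when $n=1$. The bound \eqref{moment} removes that loss, and it
holds for every $\beta$.

\begin{coro}
For all $\beta>0$ and $t>0$,
\[
 \mathbb P\Bigl(W(\mu_k,\nu)>\frac{C(1+1/\beta)+t}{\sqrt k}\Bigr)
 \le e^{-c\beta tN_k/2}.
\]
Consequently $W(\mu_k,\nu)=O(1/\sqrt k)$ with probability one, in every
dimension.
\end{coro}

\begin{proof}
The first assertion is Markov's inequality applied to \eqref{moment}. For $t=1$
the right-hand side is summable in $k$ by \eqref{dim}, and the second assertion
follows from the Borel-Cantelli lemma.
\end{proof}

The case $\beta=\infty$ is also contained in \eqref{key}. A Fekete configuration
$\x$ has $D(\x)^2\ge N!\ge(N/e)^N$ by \eqref{factorial}. Hence
$W(\mu_\x,\nu)\le\log(eC_1)/(c\sqrt k)$, which is the upper bound of Lev and
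Ortega-Cerdà \cite[Theorem 2]{LOC}.

\end{document}
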